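\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[The Bergman projection with arbitrary weights]{The Bergman projection on the Hartogs triangle with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Huo and Wick estimated the Bergman projection on the Hartogs triangle for weights of product type. We remove the product hypothesis. For every weight and every $1<p<\infty$, the $L^p$ norm of the projection is controlled by the Bekoll\'e-Bonami constant to the one-variable power $\max\{1,1/(p-1)\}$, times a power of the logarithm of that constant. The logarithm cannot be dropped, and for $p\neq2$ we obtain its optimal power. We also show that the optimal exponent in the lower bound is $1/p$.

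\medskip
\noindent{\bf AMS Classification Numbers}: 32A25, 32A36, 42B20, 42B25
\end{abstract}
\maketitle

\section{Introduction}
On a bounded domain $\Omega\subseteq\mathbb C^n$, the Bergman projection $P$ maps $L^2(\Omega)$ orthogonally onto its holomorphic elements. It is an integral operator, and replacing its kernel by the modulus of the kernel gives a positive operator $P^+$. By a weight we mean a locally integrable function that is positive almost everywhere. We study how the norms of $P$ and $P^+$ on $L^p(\Omega,\mu\,dV)$ depend on the weight $\mu$.

On the unit disc $\D$ the answer is expressed through the Carleson tents
\[
\mathcal T_0=\D,\qquad \mathcal T_a=\{z\in\D:|1-z\bar a/|a||<1-|a|\}\quad(0\ne a\in\D).
\]
Write $\av{g}{E}$ for the Lebesgue average of $g$ over $E$. Bekoll\'e and Bonami \cite{BB,B} proved that $P$ is bounded exactly when $\sup_a\av{\mu}{\mathcal T_a}\av{\mu^{-1/(p-1)}}{\mathcal T_a}^{p-1}$ is finite. The norm is at most a multiple of this supremum to the power $\max\{1,1/(p-1)\}$, and this power is sharp. This is due to Pott and Reguera \cite{PR} on the half plane and to Rahm, Tchoundja and Wick \cite{RTW} on the ball.

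On the Hartogs triangle $\HH=\{(z_1,z_2)\in\mathbb C^2:|z_1|<|z_2|<1\}$ the problem has two parameters. Even without a weight, $P$ is bounded only for $4/3<p<4$, as Chakrabarti and Zeytuncu showed \cite{CZ}. Given a weight $\mu$ on $\HH$, define two functions on $\D^2$ and a constant by
\begin{equation}\label{e:def}
\begin{gathered}
w(z_1,z_2)=|z_2|^{2-p}\mu(z_1z_2,z_2),\qquad \sigma=w^{-1/(p-1)},\\
[\mu]_p=\sup_{a,b\in\D}\av{w}{\mathcal T_a\times\mathcal T_b}\av{\sigma}{\mathcal T_a\times\mathcal T_b}^{p-1}.
\end{gathered}
\end{equation}
This is the constant denoted by $[\mu,\nu]_p$ in \cite{HW}. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $p$, and $X\approx Y$ if $X\lesssim Y\lesssim X$.

\begin{thm}[Huo-Wick \cite{HW}]\label{t:HW}
Let $1<p<\infty$ and suppose that $\mu(z_1,z_2)=\mu_1(z_1/z_2)\mu_2(z_2)$. Then
\[
[\mu]_p^{\frac1{2p}}\lesssim\|P\|_{L^p(\HH,\mu)}\le\|P^+\|_{L^p(\HH,\mu)}\lesssim[\mu]_p^{\max\{1,\frac1{p-1}\}}.
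\]
\end{thm}

The upper bound in \cite{HW} is somewhat finer than this, since it separates large tents from small ones and tracks the dependence on $p$. Section 5 of that paper raises the problems of finding the sharp behavior for general weights and of finding the sharp lower bound.

There is related work in several parameters. Sehba \cite{S} extended the one-variable estimate to product domains for an adapted class of weights. Iterating a one-variable estimate costs a power of the weight constant in each variable, and avoiding this loss is a known difficulty. For the strong maximal operator on $L^2(\mathbb R^2)$ with rectangular $A_2$ weights, Ombrosi and Rey \cite{OR} recently lowered the exponent from $2$ to $7/4$, while Lerner \cite{L} showed that the linear bound fails by at least the square root of a logarithm.

Our main result says that, for the Bergman projection, the second parameter costs only a logarithm.

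\begin{thm}\label{t:main}
Let $1<p<\infty$, let $p'=p/(p-1)$, and let $\mu$ be any weight on $\HH$. Each of $P$ and $P^+$ is bounded on $L^p(\HH,\mu)$ if and only if $[\mu]_p<\infty$, and
\begin{equation}\label{e:main}
[\mu]_p^{\frac1p}\lesssim\|P\|_{L^p(\HH,\mu)}\le\|P^+\|_{L^p(\HH,\mu)}\lesssim[\mu]_p^{\max\{1,\frac1{p-1}\}}\big(\log(e+[\mu]_p)\big)^{\beta_p}.
\end{equation}
Here $\beta_p=\max\{1/p,1/p'\}$ for $p\neq2$, and $\beta_2=8$.
\end{thm}

\begin{thm}\label{t:sharp}
Let $1<p<\infty$ and $t\ge2$.
\begin{enumerate}
\item There is a weight with $[\mu]_p\approx t$ and $\|P^+\|_{L^p(\HH,\mu)}\lesssim t^{1/p}$.
\item There is a weight with $[\mu]_p\lesssim t$ and
\[
\|P\|_{L^p(\HH,\mu)}\gtrsim t^{\max\{1,\frac1{p-1}\}}(\log t)^{\max\{\frac1p,\frac1{p'}\}}.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
The lower bound in \eqref{e:main} is therefore optimal for all $p$. The upper bound is optimal, logarithm included, for all $p\ne2$. At $p=2$ the exponent $1$ is optimal, but we do not determine the power of the logarithm; the best power lies between $1/2$ and $8$. For every $p$, the upper bound of Theorem \ref{t:HW} is false without the product hypothesis.
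\end{rmk}

As in \cite{PR,RTW,HW}, we begin with a positive dyadic operator. We do not use the weighted strong maximal function, which is where \cite{HW} needs the product hypothesis. Instead we sort the terms of the operator by how deep the input and output points lie in a rectangle. Each piece is factored through an intermediate point, and averaging over the choices of this point recovers what iteration would lose. This proves the upper bound up to logarithms. For $p\neq2$ several of the estimates have a power to spare. That lets us discard the terms at which certain martingales jump, and the interactions among the remaining terms decay geometrically.

Section 2 contains the dyadic model and the basic lemmas. Theorem \ref{t:main} is proved in Section 3 and Theorem \ref{t:sharp} in Section 4. Section 5 discusses extensions and what remains open.

\section{Preliminaries}
From now on $dV$ is normalized Lebesgue measure on $\D$ or $\D^2$. We write $w(E)=\int_Ew\,dV$ and $dw=w\,dV$, and likewise for $\sigma$. Put $\eta=p-1$.

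The map $f\mapsto z_2f(z_1z_2,z_2)$ is a constant multiple of an isometry from $L^p(\HH,\mu)$ onto $L^p(\D^2,w)$. By the transformation rule for Bergman kernels, it carries $P$ to the projection of the bidisc, whose kernel is $\prod_j(1-z_j\bar\zeta_j)^{-2}$. The map with $|z_2|$ in place of $z_2$ does the same for $P^+$. So we work on $\D^2$ with the weight $w$.

Over a dyadic arc of normalized length $2^{-k}$ we place the \emph{box}
\[
I=\{re^{i\theta}:e^{i\theta}\text{ in the arc},\ 0<1-r^2\le2^{-k}\},\qquad \gen I=k,\quad |I|=4^{-k}.
\]
It is the disjoint union of its two children and its top half $T_I$, where $|T_I|=|I|/2$. The top halves partition $\D$. The $n$th ancestor of $I$ is denoted by $I^{(n)}$. The boxes $n$ generations below $I$ have total area $2^{-n}|I|$. A \emph{rectangle} is a product $R=I\times J$ of boxes, and $T_R=T_I\times T_J$.

Any two points $z,\zeta\in\D$ lie in a box of area $\approx|1-z\bar\zeta|^2$ from one of finitely many rotations of this grid; see \cite{PR,RTW} and \cite[Section 2]{HW}. Also, each box lies in a tent of comparable area. After rotating the variables, it is thus enough for the upper bound to estimate
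\[
Sf=\sum_R\av{f\sigma}{R}1_R,\qquad \mathcal N=\|S\|_{L^p(\sigma)\to L^p(w)},
\]
under the hypothesis
\begin{equation}\label{e:A}
w(R)\le A\,\hat w(R)\ \text{ for all }R,\qquad\text{where }\ \hat w(R)=|R|^p\sigma(R)^{-\eta}=|R|\av{\sigma}{R}^{-\eta}.
\end{equation}
Here $A\approx[\mu]_p$, and we may take $A$ larger than any fixed constant depending on $p$. Set
\[
B=A^{1/\eta},\qquad \ell=\lceil C_0\log A\rceil,
\]
where $C_0=C_0(p)$ is large. Note that $AB=B^p$. We write $X\lessapprox Y$ if $X\lesssim\ell^CY$ for some $C=C(p)$. Passing to the adjoint replaces $(p,\eta,\sigma,w,A,B)$ by $(p',1/\eta,w,\sigma,B,A)$.

Throughout, $f\ge0$ and $\|f\|_{L^p(\sigma)}=1$, and $f_R=\sigma(R)^{-1}\int_Rf\,d\sigma$. H\"older's inequality on $T_R$, together with \eqref{e:A} and its dual form, gives
\begin{equation}\label{e:top}
\hat w(R)\lesssim w(T_R),\qquad w(R)\lesssim A\,w(T_R),\qquad \sigma(R)\lesssim B\,\sigma(T_R).
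\end{equation}

For $z\in I$, the \emph{depth} $d(z,I)$ is the number of boxes $I'$ with $z\in I'\subseteq I$. For a positive integer $n$ let
\[
I[n]=\{z\in I:d(z,I)\le n\},\qquad I^n=\{z\in I:n\le d(z,I)<2n\}.
\]
Each point lies in at most $n$ of the sets $I[n]$, and in at most $n$ of the sets $I^n$. A \emph{window} is a pair $L=(L_1,L_2)$ of powers of two, and $R^L=I^{L_1}\times J^{L_2}$. Then $S=\sum_{L,M}S^{L,M}$, where $L$ and $M$ run over windows and
\[
S^{L,M}f=\sum_Rc_R^L1_{R^M},\qquad c_R^L=\frac1{|R|}\int_{R^L}f\,d\sigma .
\]
By H\"older's inequality and \eqref{e:A},
\begin{equation}\label{e:diag}
\sum_R(c_R^L)^pw(R)\le AL_1L_2 .
\end{equation}
We call the input window $L$ \emph{admissible} if $L_1L_2\le B\ell^3$, and the output window $M$ admissible if $M_1M_2\le A\ell^3$. There are $O(\ell^2)$ admissible windows of each kind.

\begin{lem}\label{l:tail}
The sum of $\|S^{L,M}\|$ over all pairs in which $L$ or $M$ is not admissible is $\lesssim1$. Moreover,
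\begin{equation}\label{e:embed}
\sum_R\sigma(R)f_R^p\lesssim B\log B .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{e:top}, $\sum_{R'\subseteq R}\sigma(R')\le CB\sigma(R)$. So the sum of $\sigma(R_k)$ over all chains $R_k\subseteq\dots\subseteq R_1\subseteq R$ is at most $(CB)^k\sigma(R)$. If $x\in R$ has depths $d_1,d_2$ in $I$ and $J$, the number of chains with $x\in R_k$ is $\binom{d_1+k-1}k\binom{d_2+k-1}k\ge(d_1d_2/k^2)^k$. Hence
\begin{equation}\label{e:moment}
\int_R(d_1d_2)^k\,d\sigma\le(CBk^2)^k\sigma(R),\qquad k\ge1 .
\end{equation}
Taking $k=\ell$ gives $\sigma(R^L)/\sigma(R)\le2^{-\ell}(B\ell^3/(L_1L_2))^\ell$. In the same way, $w(R^M)/w(R)\le2^{-\ell}(A\ell^3/(M_1M_2))^\ell$. H\"older's inequality gives
\[
\|S^{L,M}\|^p\le A\,L_1L_2(M_1M_2)^\eta\,\sup_R\Big(\frac{\sigma(R^L)}{\sigma(R)}\Big)^\eta\sup_R\frac{w(R^M)}{w(R)} .
\]
The first assertion follows by summation, since $C_0$ is large.

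Now fix an integer $k\ge2/\eta$ and let $\Gamma=(1+d_1d_2/B)^k$ on $R$. By \eqref{e:moment} and H\"older's inequality, $\sigma(R)f_R^p\lesssim\int_Rf^p\Gamma^{-\eta}d\sigma$. Sum over $R$ and use $\sum_{d_1,d_2\ge1}(1+d_1d_2/B)^{-2}\lesssim B\log B$.
\end{proof}

The next two lemmas concern one parameter. In them, measures and functions live on $\D^2$, and a subset $E$ of $\D$ stands for $E\times\D$. When we apply them \emph{in the second variable}, it stands for $\D\times E$. The first is a variant of the mixed $A_p$-$A_\infty$ bound of Hyt\"onen and Lacey \cite{HL}. What matters for us is that it retains the true norms of the individual terms.

\begin{lem}\label{l:one}
Let $\lambda,\omega$ be finite measures with $\omega(I)\lambda(I)^\eta\le A'|I|^p$ for all boxes $I$. Let $m,n$ be positive integers with $m^{2+1/\eta}n\le2^\ell$. Suppose that $h\ge0$ and that the functions $\phi_I$ satisfy
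\[
0\le\phi_I\le\frac{1_{I[n]}}{|I|}\int_{I[m]}h\,d\lambda .
\]
Then $\sum_I\|\phi_I\|_{L^p(\omega)}^p\le A'm\|h\|_{L^p(\lambda)}^p$, and
\[
\Big\|\sum_I\phi_I\Big\|_{L^p(\omega)}^p\lesssim\ell^p\Big(\sum_I\|\phi_I\|_{L^p(\omega)}^p+A'n^\eta\|h\|_{L^p(\lambda)}^p\Big).
\]
\end{lem}
\begin{proof}
Let $a_I=\omega(I)\lambda(I)^\eta/|I|^p$. H\"older's inequality gives $\|\phi_I\|^p\le a_I\int_{I[m]}h^pd\lambda$, and hence the first assertion. The supports have overlap at most $n$, so
\begin{equation}\label{e:overlap}
\Big\|\sum\phi_I\Big\|^p\le n^\eta\sum\|\phi_I\|^p
\end{equation}
for every subfamily. Thus the boxes with $a_I\le A'/m$ contribute at most $A'n^\eta\|h\|^p$. Divide the other boxes into $\ell$ classes according to $\gen I$ modulo $\ell$. It suffices to prove the estimate for one class without the factor $\ell^p$.

For a nonmaximal box $I$ of the class, let $I^*$ be the smallest box of the class that strictly contains it. Since $a_I\le ma_{I^*}$, at least one of the ratios $\omega(I)/\omega(I^*)$ and $\lambda(I)/\lambda(I^*)$ is at most $m|I|/|I^*|$. Let $\mathcal W$ consist of the maximal boxes and those for which the first ratio obeys this bound. Let $\mathcal S$ consist of the rest. The boxes with a given $I^*$ are disjoint and lie at least $\ell$ generations below it, so their total area is at most $2^{-\ell}|I^*|$.

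For $I\in\mathcal W$, let $Z_I$ be the set of points of $I[n]$ that lie in a smaller box $I'\in\mathcal W$. The boxes $(I')^*$ are contained in $I$ and occupy at most $n$ generations, so $\omega(Z_I)\le nm2^{-\ell}\omega(I)$. Therefore
\[
\sum_{\mathcal W}\|\phi_I1_{Z_I}\|^p\le nm^22^{-\ell}A'\|h\|^p\le A'\|h\|^p,
\]
and \eqref{e:overlap} applies to these parts. The remaining parts of the $\phi_I$, $I\in\mathcal W$, have disjoint supports.

For $I\in\mathcal S$, let $Y_I$ be the set of points of $I[m]$ that lie in a smaller box of $\mathcal S$. As before, $\lambda(Y_I)\le m^22^{-\ell}\lambda(I)$, so
\[
\|\phi_I\|^p\lesssim A'\int_{I[m]\setminus Y_I}h^pd\lambda+A'(m^22^{-\ell})^\eta\int_{I[m]}h^pd\lambda .
\]
The sets $I[m]\setminus Y_I$ are disjoint, and $(m^22^{-\ell})^\eta m\le1$. Hence $\sum_{\mathcal S}\|\phi_I\|^p\lesssim A'\|h\|^p$. Apply \eqref{e:overlap} once more.
\end{proof}

We use Lemma \ref{l:one} only with $m,n\le2(A+B)\ell^3$. For these values its size hypothesis holds for both $p$ and $p'$, since $C_0$ and $A$ are large.

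Let $\lambda$ be a finite measure that is positive on all top halves, let $h\ge0$, and let $h_I$ be the $\lambda$-average of $h$ on $I$. Call $I$ a \emph{jump} of $(h,\lambda)$ if $\gen I<\ell$, or if $h_I>2h_{I^{(n)}}$ for some $1\le n\le\ell$.

\begin{lem}\label{l:jump}
We have $\sum_{I\ \mathrm{jump}}\lambda(I)h_I^p\lesssim\ell^2\|h\|_{L^p(\lambda)}^p$.
\end{lem}
\begin{proof}
The first $\ell$ generations contribute at most $\ell\|h\|^p$. Let $E_k$ be the conditional expectation for the partition into boxes of generation $k$ and top halves of earlier generations. The function $\Delta(a,b)=a^p-b^p-pb^{p-1}(a-b)$ is nonnegative for $a,b\geq0$, and is $\gtrsim a^p$ when $a\ge2b$. Also
\[
\int\Delta(E_kh,E_{k-n}h)\,d\lambda=\|E_kh\|^p-\|E_{k-n}h\|^p .
\]
The sum over $k\ge n$ is at most $n\|h\|^p$. Now sum over $n\le\ell$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}
By duality, the upper bound follows once we show that
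\begin{equation}\label{e:goal}
\mathcal N\lesssim A(\log A)^8\quad\text{if }p=2,\qquad \mathcal N\lesssim B(\log B)^{1/p}\quad\text{if }1<p<2 .
\end{equation}

\subsection{The estimate for one pair of windows}
Fix admissible windows $L,M$ and arbitrary measurable sets $E_R\subseteq R^M$. Put
\[
U_J=\sum_Ic^L_{I\times J}1_{E_{I\times J}},\qquad U=\sum_JU_J,\qquad D=\sum_R(c_R^L)^pw(E_R),\qquad \mathcal R=\sum_J\|U_J\|_{L^p(w)}^p .
\]

\begin{lem}\label{l:three}
Let $1<p<\infty$ and $H=L_1+M_1^\eta$. Then
\begin{align}
\mathcal R&\lesssim\ell^p(D+AM_1^\eta L_2),\label{e:a}\\
\mathcal R&\lesssim\ell^pA^2HL_2^{1-\eta}/M_1,\label{e:b}\\
\|U\|_{L^p(w)}^p&\lesssim\ell^p\mathcal R+\ell^{2p}X,\qquad X=\frac{A^2HM_2^\eta}{M_1L_2^\eta}.\label{e:c}
\end{align}
\end{lem}
\begin{proof}
For fixed $J$, apply Lemma \ref{l:one} to the restrictions of $\sigma$ and $w$ to $\D\times J$, with $A'=A|J|^p$ and $h=|J|^{-1}f1_{\D\times J^{L_2}}$. Summing over $J$ gives \eqref{e:a}.

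For the other two estimates, we spread the mass at a point $x$ evenly over the top halves of the $L_2$ smallest boxes containing $x_2$. That is, for each box $I$ we define
\begin{equation}\label{e:F}
F_I^L(z_2)=\frac1{L_2|I||T_J|}\int_{I^{L_1}\times J[L_2]}f\,d\sigma\qquad\text{for }z_2\in T_J .
\end{equation}
If $x_2\in J^{L_2}$, all of these $L_2$ top halves lie in $J[2L_2]$. Therefore
\begin{equation}\label{e:spread}
c_{I\times J}^L\le\frac1{|J|}\int_{J[2L_2]}F_I^L\,dV .
\end{equation}
Let $G(z)=\sum_I1_{I[2M_1]}(z_1)F_I^L(z_2)$. Apply Lemma \ref{l:one} with $\lambda=\sigma|_{\D\times J}$, $\omega=w|_{\D\times T_J}$, $A'=A|J|^p$ and $h=f1_{\D\times J[L_2]}/(L_2|T_J|)$. This gives
\[
\int_{\D\times T_J}G^p\,dw\lesssim\ell^pAHL_2^{-p}\int_{\D\times J[L_2]}f^p\,d\sigma .
\]
Summing over $J$, we obtain
\begin{equation}\label{e:G}
\|G\|_{L^p(w)}^p\lesssim\ell^pAHL_2^{-\eta}.
\end{equation}

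Next we average over the first coordinate of the intermediate point. If $U(y)\ne0$, there are exactly $M_1$ boxes $I'$ with $y_1\in I'[M_1]$. For each of them, $y\in E_{I\times J}$ implies $T_{I'}\subseteq I[2M_1]$. Fix $I'$ and set
\[
\lambda=\sigma|_{T_{I'}\times\D},\qquad\omega=w|_{I'\times\D},\qquad h=\frac{G}{|T_{I'}|\,\sigma},\qquad\phi_J=U_J1_{I'[M_1]\times\D}.
\]
By \eqref{e:A} and \eqref{e:spread}, Lemma \ref{l:one} applies in the second variable with $A'=A|I'|^p$, $m=2L_2$ and $n=2M_2$. Since $\sigma^{1-p}=w$,
\[
A'\|h\|_{L^p(\lambda)}^p=2^pA\int_{T_{I'}\times\D}G^p\,dw .
\]
Sum the two conclusions of that lemma over $I'$. We find
\[
M_1\mathcal R\lesssim AL_2\|G\|_{L^p(w)}^p,\qquad M_1\|U\|_{L^p(w)}^p\lesssim\ell^p\big(M_1\mathcal R+AM_2^\eta\|G\|_{L^p(w)}^p\big).
\]
Together with \eqref{e:G}, these are \eqref{e:b} and \eqref{e:c}.
\end{proof}

\begin{prop}\label{p:window}
If $p=2$, then $\|U\|_{L^2(w)}^2\lesssim\ell^7A^2$. If $1<p<2$ and $\delta=(1-\eta)^2/2$, then
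\[
\|U\|_{L^p(w)}^p\lessapprox D^{1-\eta}B^{p\eta}+B^{p-\delta}.
\]
\end{prop}
\begin{proof}
We first estimate $\mathcal R$. Let $p=2$. Use \eqref{e:b} if $M_1\ge L_1$, and use \eqref{e:a} and \eqref{e:diag} otherwise. In both cases $\mathcal R\lesssim\ell^5A^2$.

Let $p<2$. We claim that $\mathcal R\lessapprox D+B^pM_1^{\eta-1}$. If $M_1^\eta\ge L_1$, this follows from \eqref{e:b} and $L_2\lessapprox B$. Otherwise \eqref{e:a}, \eqref{e:b} and $L_1L_2\lessapprox B$ give
\[
\mathcal R\lessapprox D+\min\{AM_1^\eta L_2,\ A^2BL_2^{-\eta}M_1^{-1}\}.
\]
The geometric mean of the two entries, with exponents $\eta/p$ and $1/p$, equals $B^pM_1^{\eta-1}$. This proves the claim. We also have $\mathcal R\le M_1^\eta D$ by overlap, and $D\lessapprox B^p$ by \eqref{e:diag}. Another geometric mean gives
\[
\mathcal R\lessapprox D^{1-\eta}B^{p\eta}.
\]
All of this remains true when the two variables are interchanged. Let $X'$ be the quantity $X$ in \eqref{e:c} after that interchange. There are three cases, which we treat for $1<p\le2$.

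\emph{Case 1: $L_1\ge M_1^\eta$ and $L_2\ge M_2^\eta$.} Here $XX'\lesssim A^4(L_1L_2/(M_1M_2))^{1-\eta}$. So the smaller of $X$ and $X'$ is $\lesssim A^2$ if $p=2$, and is $\lessapprox B^{p-(1-\eta)/2}$ if $p<2$. Apply \eqref{e:c} with the variables in the corresponding order.

\emph{Case 2: $L_1\le M_1^\eta$ and $L_2\ge M_2^\eta$, or the same with the indices interchanged.} In the first situation $X\lesssim A^2M_2^{\eta(1-\eta)}$. This equals $A^2$ if $p=2$. If $p<2$, it is $\lessapprox B^{p-(1-\eta)(1-\eta^2)}$ because $M_2\lessapprox A$. Apply \eqref{e:c}. The other situation is symmetric.

\emph{Case 3: $L_1\le M_1^\eta$ and $L_2\le M_2^\eta$.} We use $U\le S^{L,M}f$ and estimate the adjoint of $S^{L,M}$, which has the same form with $L$ and $M$ interchanged. For $p=2$ the adjoint falls under Case 1. For $p<2$, apply Lemma \ref{l:three} to it with exponent $p'$. By \eqref{e:a} and \eqref{e:diag}, its quantity $\mathcal R$ is $\lessapprox BM_1M_2\lessapprox B^2$ in either order of the variables. Its quantities $X,X'$ satisfy
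\[
XX'\lesssim B^4\big(L_1L_2/(M_1M_2)\big)^{1/\eta-1}\le B^4 .
\]
Thus $\|S^{L,M}\|^{p'}\lessapprox B^2$, that is, $\|S^{L,M}\|^p\lessapprox B^{p-(1-\eta)}$.
\end{proof}

\subsection{Proof of the upper bound for $p=2$}
Take $E_R=R^M$ in Proposition \ref{p:window}, sum over the $O(\ell^4)$ admissible pairs, and use Lemma \ref{l:tail}. This gives $\mathcal N\lesssim\ell^{15/2}A$, and hence the first half of \eqref{e:goal}. For $p<2$ the same argument gives the preliminary bound
\begin{equation}\label{e:prelim}
\mathcal N\lessapprox B .
\end{equation}

\subsection{Proof of the upper bound for $1<p<2$}
We start from $Sf=\sum_L\sum_Rc_R^L1_R$ and remove the surplus logarithms in five steps.

\medskip\noindent\emph{Step 1: negligible terms.}
By Proposition \ref{p:window} and Lemma \ref{l:tail}, there is $\gamma=\gamma(p)>0$ with the following property. Suppose that, for each admissible $L$, the sets $E_R^L\subseteq R$ satisfy
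\begin{equation}\label{e:negl}
\sum_R(c_R^L)^pw(E_R^L)\lesssim B^p\ell^{-\gamma}.
\end{equation}
Then $\|\sum_L\sum_Rc_R^L1_{E_R^L}\|_{L^p(w)}\lesssim B$, so these terms may be discarded.

By \eqref{e:diag}, this disposes of the windows with $L_1L_2\le B\ell^{-\gamma}$. By symmetry, it remains to consider the windows with
\[
L_1\le L_2,\qquad B\ell^{-\gamma}<L_1L_2\le B\ell^3 .
\]
All windows below are of this kind. In particular $L_2\ge\ell$. For $R=I\times J$, using \eqref{e:F}, define
\[
b_R^L=\frac1{|J|}\int_{J[4L_2]}F_I^L\,dV,\qquad h_J^{L_2}(x)=f(x)\min\Big\{1,\frac{d(x_2,J)}{L_2}\Big\}1_{J[5L_2]}(x_2).
\]
Let $h_R^{L_2}$ be the $\sigma$-average of $h_J^{L_2}$ on $R$. Counting the boxes in $J$ that receive mass from a given point, we obtain
\begin{equation}\label{e:bh}
\sum_{L_1}b_R^L\le\av{\sigma}{R}h_R^{L_2},\qquad\sum_{L_2}h_R^{L_2}\lesssim f_R,\qquad\sum_J\int(h_J^{L_2})^pd\sigma\le5L_2 .
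\end{equation}

\medskip\noindent\emph{Step 2: jumps in the second variable.}
Fix $L$. For a multiple $\kappa$ of $L_2$, let $F_{I,\kappa}$ be the restriction of $F_I^L$ to the top halves with generations in $(\kappa-3L_2,\kappa]$. Then $\sum_\kappa F_{I,\kappa}^p\le3(F_I^L)^p$. Let $\kappa(J)$ be the least multiple of $L_2$ that is at least $\gen J+2L_2$. For $\kappa=\kappa(J)$ and $0\le n\le\min\{\ell,\gen J\}$, \eqref{e:spread} and $\ell\le L_2$ give
\begin{equation}\label{e:sandwich}
c_{I\times J}^L\le\frac1{|J|}\int_JF_{I,\kappa}\,dV,\qquad\frac1{|J^{(n)}|}\int_{J^{(n)}}F_{I,\kappa}\,dV\le b^L_{I\times J^{(n)}} .
\end{equation}
For $I'\subseteq I$, consider the measure and function
\[
\lambda=\sigma|_{I'\times\D},\qquad g(z)=\frac{1_{T_{I'}}(z_1)F_{I,\kappa}(z_2)}{|T_{I'}|\,\sigma(z)} .
\]
The $\lambda$-averages of $g$ in the second variable are $g_J=\sigma(I'\times J)^{-1}\int_JF_{I,\kappa}\,dV$. Let $E_{I\times J}^L$ be the union of the rectangles $I'\times J$, $I'\subseteq I$, for which $J$ is a jump of $(g,\lambda)$ with $\kappa=\kappa(J)$.

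By \eqref{e:A} and \eqref{e:sandwich}, $(c_{I\times J}^L)^pw(I'\times J)\le A|I'|^p\sigma(I'\times J)g_J^p$. Apply Lemma \ref{l:jump} and sum over $\kappa$, $I'$ and $I$. This yields
\[
\sum_R(c_R^L)^pw(E_R^L)\lesssim\ell^2A\sum_I\int_{I\times\D}F_I^L(z_2)^p\,dw\lesssim\ell^2A^2L_1L_2^{-\eta}.
\]
The last step uses $\int_{I\times T_J}(F_I^L)^pdw\lesssim AL_2^{-p}\int_{I^{L_1}\times J[L_2]}f^pd\sigma$, which follows from H\"older's inequality and \eqref{e:A}. Since $L_1\le L_2$, we have $L_1L_2^{-\eta}\le(L_1L_2)^{(1-\eta)/2}$. So the sum is $\lessapprox B^{p-(1-\eta)/2}$, and \eqref{e:negl} holds.

If $I'\subseteq I$ and $I'\times J$ is not contained in $E_{I\times J}^L$, then $J$ is not a jump. In that case $\gen J\ge\ell$, and \eqref{e:sandwich} gives
\begin{equation}\label{e:nojump}
c_{I\times J}^L\le2\,b^L_{I\times J^{(n)}}\frac{\av{\sigma}{I'\times J}}{\av{\sigma}{I'\times J^{(n)}}},\qquad0\le n\le\ell .
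\end{equation}

\medskip\noindent\emph{Step 3: jumps in the first variable.}
Call $L_2$ \emph{short} if $L_2\le B\ell^{-\gamma-3}$, and \emph{long} otherwise. For short $L_2$, say that $Q=I\times J$ is \emph{bad} for $L_2$ if $I$ is a jump of $(h_J^{L_2},\sigma|_{\D\times J})$. For long $L_2$, no rectangle is bad. Enlarge $E_R^L$ to all of $R=I\times J$ whenever some $Q=I\times J^{(n)}$, $0\le n\le\ell$, is bad for $L_2$.

If this changes $E_R^L$, then \eqref{e:nojump} holds with $I'=I$. Together with \eqref{e:A} and \eqref{e:bh}, it gives $(c_R^L)^pw(R)\le2^pA\sigma(R)(h_Q^{L_2})^p$. The rectangles $R$ with given $Q$ and $n$ are disjoint subsets of $Q$. By Lemma \ref{l:jump} and \eqref{e:bh}, the left side of \eqref{e:negl} therefore grows by
\[
\lesssim\ell A\sum_{Q\ \mathrm{bad}}\sigma(Q)(h_Q^{L_2})^p\lesssim\ell^3AL_2\le B^p\ell^{-\gamma}.
\]
So \eqref{e:negl} still holds, and we discard the enlarged sets $E_R^L$.

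\medskip\noindent\emph{Step 4: reduction to pairs with the same second side.}
Put all windows with short $L_2$ into one group, and form one further group for each long value of $L_2$. There are $O(\log\ell)$ groups. Fix a group and define, with $L$ ranging over it,
\[
u_R=\sum_Lc_R^L1_{R\setminus E_R^L},\qquad b_Q=\sum_{L:\ Q\text{ not bad for }L_2}b_Q^L,\qquad C_{I'\times J}=\sum_{I\supseteq I'}b_{I\times J}.
\]
Let $W_J=\sum_Iu_{I\times J}$ and $W=\sum_JW_J$. We claim that
\begin{equation}\label{e:row}
\|W\|_{L^p(w)}^p\lesssim A\mathcal E+1,\qquad\mathcal E=\sum_Q\hat w(Q)b_Q^\eta C_Q .
\end{equation}

We have $u_{I\times J}=0$ if $\gen J<\ell$. Otherwise \eqref{e:nojump} shows that
\[
u_{I\times J}\le2b_{I\times J^{(n)}}r_J\ \text{ on }I'\times J,\qquad r_J=\av{\sigma}{I'\times J}/\av{\sigma}{I'\times J^{(n)}},
\]
for $I'\subseteq I$ and $0\le n\le\ell$. In particular $u_R\le2b_R$. Fix $J'$ and sum over the $J$ with $J^{(n)}=J'$. Then $\sum|J|r_J\le|J'|$ and $\sum|J|=2^{-n}|J'|$, so $\sum|J|r_J^{1-\eta}\le2^{-n\eta}|J'|$ by H\"older's inequality. With \eqref{e:A}, this gives the decay estimate
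\begin{equation}\label{e:decay}
\sum_{J:\,J^{(n)}=J'}\int_{I'\times J}u_{I\times J}\,dw\le2A\,2^{-n\eta}\,b_{I\times J'}\,\hat w(I'\times J').
\end{equation}

The inequality $(\sum_ja_j)^p\le p\sum_ja_j(\sum_{i\le j}a_i)^\eta$ and the subadditivity of $t\mapsto t^\eta$ give
\[
W^p\le p\sum_{n=0}^{\ell-1}\sum_JW_JW_{J^{(n)}}^\eta+p\sum_JW_J\Big(\sum_{n\ge\ell}W_{J^{(n)}}\Big)^\eta .
\]
Let $n<\ell$ and $J'=J^{(n)}$. On $I\times J$ we have
\[
W_{J'}^\eta\lesssim C_{I\times J'}^\eta+\sum_{I'\subsetneq I}b_{I'\times J'}^\eta1_{I'\times J}.
\]
By \eqref{e:decay}, and because $b_QC_Q^\eta\le b_Q^\eta C_Q$,
\[
\sum_J\int W_JW_{J^{(n)}}^\eta\,dw\lesssim A2^{-n\eta}\sum_Q\hat w(Q)\big(b_QC_Q^\eta+b_Q^\eta C_Q\big)\lesssim A2^{-n\eta}\mathcal E .
\]

For the last term, let $S_Q$ be the constant value of $Sf$ on $T_Q$. By \eqref{e:bh}, $b_R\lesssim\av{f\sigma}{R}$, and so $C_Q\lesssim S_Q$. By \eqref{e:top},
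\begin{equation}\label{e:SQ}
\sum_Q\hat w(Q)S_Q^p\lesssim\mathcal N^p .
\end{equation}
On $T_{I'}\times J$ we have $\sum_{n\ge\ell}W_{J^{(n)}}\lesssim S_{I'\times J^{(\ell)}}$. So \eqref{e:decay} with $n=\ell$ bounds the integral of the last term by a multiple of
\[
A2^{-\ell\eta}\sum_Q\hat w(Q)C_QS_Q^\eta\lesssim A2^{-\ell\eta}\mathcal N^p .
\]
This is $\lesssim1$ by \eqref{e:prelim}, since $C_0$ is large. Hence \eqref{e:row} holds.

\medskip\noindent\emph{Step 5: the estimate of $\mathcal E$.}
Consider first the short group. Let $Q=I'\times J$ with $b_Q\ne0$. Then $\gen I'\ge\ell$; put $Q_n=(I')^{(n)}\times J$ for $0\le n\le\ell$. Only windows for which $Q$ is not bad enter $b_Q$, so \eqref{e:bh} gives $b_Q\lesssim\av{\sigma}{Q}f_{Q_n}$. Thus
\[
\hat w(Q)b_Q^\eta\lesssim|Q|f_{Q_n}^\eta\quad(0\le n\le\ell),\qquad C_Q=\sum_{n<\ell}b_{Q_n}+C_{Q_\ell}.
\]
The rectangles $Q$ with $Q_n=R$ have total volume at most $2^{-n}|R|$. Therefore
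\[
\mathcal E\lesssim\sum_R\sigma(R)f_R^p+2^{-\ell}\sum_R|R|f_R^\eta S_R .
\]
Since $|R|=\hat w(R)^{1/p}\sigma(R)^{1/p'}$, the last sum is $\lesssim\mathcal N(B\log B)^{1/p'}$ by H\"older's inequality, \eqref{e:SQ} and \eqref{e:embed}. Using \eqref{e:prelim} and \eqref{e:embed} again, we conclude that $\mathcal E\lesssim B\log B$.

Now consider the group belonging to a long value $L_2$. Let $\tilde G(z)=\sum_L\sum_I1_I(z_1)F_I^L(z_2)$, with $L$ in the group. By \eqref{e:F}, $\tilde G\le2L_2^{-1}Sf$. For $Q=I'\times J$,
\[
\hat w(Q)b_Q^\eta\le|Q|(h_Q^{L_2})^\eta,\qquad|Q|C_Q=2\int_{T_{I'}\times J[4L_2]}\tilde G\,dV .
\]
H\"older's inequality gives
\[
\mathcal E\le2\Big(\sum_{I',J}\int_{T_{I'}\times J[4L_2]}\tilde G^p\,dw\Big)^{1/p}\Big(\sum_{I',J}\sigma(T_{I'}\times J)(h_{I'\times J}^{L_2})^p\Big)^{1/p'} .
\]
The first sum is at most $4L_2\|\tilde G\|_{L^p(w)}^p\lesssim L_2^{-\eta}\mathcal N^p$. The second is $\lesssim L_2$, by Doob's maximal inequality in the first variable for each $J$, and by \eqref{e:bh}. As $\eta/p=1/p'$, we get $\mathcal E\lesssim\mathcal N$.

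Adding the discarded terms and all the groups, and taking the supremum over $f$, we arrive at
\[
\mathcal N\lesssim B(\log B)^{1/p}+(\log\ell)\,B^{1/p'}\mathcal N^{1/p}.
\]
Since $\mathcal N$ is finite, Young's inequality gives
\[
\mathcal N\lesssim B(\log B)^{1/p}+B(\log\ell)^{p'}\lesssim B(\log B)^{1/p}.
\]
This completes the proof of \eqref{e:goal}.

\subsection{Proof of the lower bound}
The reciprocal of the Bergman kernel is a polynomial, so an averaging operator can be written in terms of $P$. Stroethoff and Zheng \cite{SZ} used the same fact to write rank-one operators in terms of Toeplitz operators.

A tent has the form $\{z\in\D:|1-z\bar\xi|<r\}$ with $|\xi|=1$ and $0<r\le2$, and its area is $\approx r^2$. Let $R$ be a product of two tents. In each variable, square the identity
\[
1-z\bar\zeta=(1-z\bar\xi)+z\bar\xi\,(1-\xi\bar\zeta).
\]
This yields
\[
\prod_{j=1}^2(1-z_j\bar\zeta_j)^2=\sum_{k=1}^9\varphi_k(z)\psi_k(\zeta),\qquad\sup_R|\varphi_k|\,\sup_R|\psi_k|\lesssim|R| .
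\]
For bounded $g$ supported in $R$, we therefore have $\int g\,dV=\sum_k\varphi_kP(\psi_kg)$ at every point. Taking norms in $L^p(R,w)$ gives
\[
\Big|\int g\,dV\Big|\,w(R)^{1/p}\lesssim|R|\,\|P\|_{L^p(w)}\|g\|_{L^p(w)} .
\]
Choose $g=\sigma1_{R\cap\{\sigma\le n\}}$, for which $\|g\|_{L^p(w)}^p=\int g\,dV$, and let $n\to\infty$. We obtain $\sigma(R)^{1/p'}w(R)^{1/p}\lesssim|R|\,\|P\|_{L^p(w)}$. The supremum over $R$ gives $[\mu]_p^{1/p}\lesssim\|P\|_{L^p(\HH,\mu)}$, and Theorem \ref{t:main} is proved.\qed

\section{Examples}
We prove Theorem \ref{t:sharp} by constructing $w$ on $\D^2$. The weight on $\HH$ is then $\mu(z_1,z_2)=|z_2|^{p-2}w(z_1/z_2,z_2)$.

\subsection{A sharp example for the lower bound}
Let $w=1+t1_E$, where $E=\{|z_1|,|z_2|<1/2\}$. Then $[\mu]_p\le1+t$, and averaging over $\D^2$ shows that $[\mu]_p\gtrsim t$. The operator $P^+$ is bounded on unweighted $L^p(\D^2)$, and its kernel is bounded on $E\times\D^2$. Hence
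\[
\|P^+g\|_{L^p(w)}^p\lesssim(1+t)\|g\|_{L^p(\D^2)}^p\le(1+t)\|g\|_{L^p(w)}^p .
\]

\subsection{A sharp example for the upper bound}
The idea of gaining a logarithm from a hyperbolic family of rectangles is taken from Lerner's example for the strong maximal operator \cite{L}. We replace his recurrence by a minimum of exponentials.

Fix an integer $n\ge2$. Partition $\D$ into the sets
\[
E_i=\{2^{-i}<|1-z|\le2^{1-i}\}\quad(0\le i<n),\qquad E_n=\{|1-z|\le2^{1-n}\}.
\]
They satisfy $|E_i|\approx4^{-i}$. For integers $0\le a,b\le n$, put
\[
\rho(0,0)=n,\qquad\rho(a,b)=\min_{1\le s\le n}\exp\Big(\frac as+\frac{bs}n\Big)\quad\text{if }(a,b)\ne(0,0).
\]
Define $\sigma=4^{i+j}\rho(n-i,n-j)$ on $E_i\times E_j$, and $w=\sigma^{-\eta}$. Raising $a$ or $b$ by one multiplies $\rho$ by at most $e<4$, so $\sigma$ is nondecreasing in $i$ and $j$. Summing geometric series with the value of $s$ that is optimal for $(a,b)$, and using $(1+s)(1+n/s)\le4n$, we get
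\begin{equation}\label{e:rho}
\sum_{a'\le a,\ b'\le b}\rho(a',b')\le5n\,\rho(a,b).
\end{equation}

Let $\mathcal T$ be a tent, and let $k$ be the least index for which $\mathcal T$ meets $E_k$. Then $|\mathcal T\cap E_i|\lesssim4^{k-i}|\mathcal T|$ for $i\ge k$. This is trivial for $i\le k+1$. If $\mathcal T$ meets some $E_i$ with $i\ge k+2$, it follows from $|\mathcal T|\gtrsim4^{-k}$. For a product $R$ of tents with least indices $k$ and $l$, \eqref{e:rho} and monotonicity now give
\[
\av{\sigma}{R}\lesssim n\,4^{k+l}\rho(n-k,n-l),\qquad\av{w}{R}\le\big(4^{k+l}\rho(n-k,n-l)\big)^{-\eta}.
\]
Thus $[\mu]_p\lesssim n^{p-1}$.

Let $\Delta\subseteq E_n$ be the disc with center $\tau=1-2^{-n}$ and radius $2^{-n-1}$, and let $g=\sigma1_{\Delta\times\Delta}$. Then $\|g\|_{L^p(w)}^p=\int g\,dV\approx n$. Since $g$ is constant on $\Delta\times\Delta$, the mean value property gives
\[
|Pg(z)|\approx n|1-\tau z_1|^{-2}|1-\tau z_2|^{-2}\gtrsim n4^{i+j}\quad\text{on }E_i\times E_j .
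\]
If $a,b\ge1$ and $ab\le n$, the choice $s=a$ shows that $\rho(a,b)\le e^2$. There are $\gtrsim n\log n$ such pairs, so
\[
\|Pg\|_{L^p(w)}^p\gtrsim n^p\sum_{a,b}\rho(a,b)^{-\eta}\gtrsim n^{p+1}\log n .
\]
Hence $\|P\|_{L^p(w)}\gtrsim n(\log n)^{1/p}$. For $p\le2$, take $n\approx t^{1/(p-1)}$. For $p>2$, make the construction with exponent $p'$ and $n\approx t$, and pass to the dual weight. Its constant is $\lesssim n^{(p'-1)(p-1)}=n$, and the norm is $\gtrsim n(\log n)^{1/p'}$. This proves Theorem \ref{t:sharp}.\qed

\section{Remarks and Generalizations}
\paragraph{1} Both theorems were proved on the bidisc. They therefore hold on every bounded domain that is the image of $\D^2$ or $\D\times(\D\setminus\{0\})$ under a biholomorphism $\Phi$, with $w=|\det\Phi'|^{2-p}\,\mu\circ\Phi$ in \eqref{e:def}. The arguments of Sections 3.4 and 4.1 also apply in one variable, so $1/p$ is the optimal lower exponent on the disc as well.

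\medskip
\paragraph{2} We expect that $\beta_2=1/2$ is the right value, but we have not proved it. The argument of Section 3.3 depends on the gains in Proposition \ref{p:window} and in Step 2, and both vanish at $p=2$. In particular, our constants for $p\ne2$ are not uniform as $p\to2$.

\medskip
\paragraph{3} The proof uses that every box has a top half of comparable area, through \eqref{e:top} and \eqref{e:F}. It does not give a result for the strong maximal operator with Muckenhoupt weights. It would be interesting to know whether the one-variable exponent also persists, up to logarithms, on polydiscs of dimension three and higher.

\end{document}
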